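\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rhp}[theorem]{RHP}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\Sigma_{\mathrm{phase}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

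\title{A Short Proof of the Global Asymptotics\\ of the Random Toda Soliton Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazzuca and Piorkowski proved that an $N$-soliton solution of the Toda lattice with random eigenvalues and norming constants self-averages at a polynomial rate when $n,t=O(\ln N)$, and that it equals a wave of genus $0$, $1$ or $2$ up to $O(1/\ln N)$. We give a short proof of both statements. The lattice variables come from a minimum problem in the Hardy space, and self-averaging follows by comparing two norms. This step needs no asymptotic analysis, so it also holds on the phase boundaries. The five regimes are found by counting the zeros of a polynomial of degree at most three. A Gaussian sum of Szeg\H{o} functions then gives the four oscillatory regimes at once, without Riemann surface theory or singular integral equations.
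\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

The kinetic theory of soliton gases goes back to Zakharov \cite{Zak} and, for dense gases, to El \cite{El}. Rigorous asymptotics of a deterministic KdV gas were obtained in \cite{GGJM}. Mazzuca and Piorkowski \cite{MP} recently treated a Toda gas in which all the scattering data are random. Their main result has two parts: the random solution is close to a deterministic continuum solution, and the latter is close to a modulated finite-gap wave.

Their proof is the only one we know. It constructs a $g$-function and performs steepest descent separately in each regime. It uses symmetric and antisymmetric model solutions on surfaces of genus one and three. The resulting parametrices are then the input for a second, probabilistic, small-norm problem. In the proof below the two parts are independent. The first follows from positivity, and the second takes one argument for all regimes.

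Several ingredients are borrowed. Hankel operators of positive measures are a known description of soliton solutions and gases \cite{GR,Ryb}, and reproducing kernels are a known description of reflectionless Jacobi matrices \cite{SY}. Comparing an empirical quadratic form with its mean is standard in least squares approximation \cite{CDL}. Our equilibrium problem is of Lax--Levermore type \cite{LL}, see also \cite{KuT}, and we analyze it by the quadratic identity used in \cite{DKM}. Szeg\H{o} functions of multiply connected domains are as in Widom \cite{Wid}. The idea that a theta function is a Gaussian sum over integer filling numbers is due to Venakides \cite{Ven} and to Bonnet, David and Eynard \cite{BDE}. We use it as an exact construction of the model solution.

From the Deift--Zhou method \cite{DZ}, and so from \cite{MP}, we keep the matching of local solutions, including the Airy and Bessel solutions of \cite{DKMVZ,KMVV}. We glue them by a $\bar\partial$ argument in the spirit of \cite{MM}. Other ways to simplify parametrix constructions appear in \cite{KM,Pio}. No result of \cite{MP} is used in our proofs.

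\subsection{The model}

In Flaschka variables the Toda lattice reads
\[
\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2),\qquad n\in\Z .
\]
Fix $I=[\alpha,\beta]\subset(0,1)$. We write $\D$ for the unit disc, $\widehat\C$ for the Riemann sphere, and
\[
L=\ln N,\qquad x=x(z)=\tfrac12(z+z^{-1}),\qquad h^*(z)=h(1/z),\qquad \sigma_3=\operatorname{diag}(1,-1).
\]
Subscripts $\pm$ on a function denote its boundary values from above and below. For a finite positive measure $\lambda$ on $I$ put
\[
d\lambda_n(s)=s^{2n}e^{t(s-1/s)}\,d\lambda(s).
\]
The dependence on $t$ is suppressed throughout.

\begin{rhp}\label{rhp:main}
Find $m=(m_1,m_2)$ such that
\begin{itemize}
\item $m_2$ is holomorphic in $\widehat\C\setminus I^{-1}$ and $m_1=m_2^*$;
\item $m_1(z)+\int\frac{s\,m_2(s)}{z-s}\,d\lambda_n(s)$ extends holomorphically across $I$;
\item $m_1(0)m_2(0)=1$ and $m_1(0)>0$.
\end{itemize}
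\end{rhp}

The lattice variables of $\lambda$ are defined by
\begin{equation}\label{eq:recovery}
m_2(z)=A_n^{-1}\bigl(1+2B_nz+O(z^2)\bigr),\qquad a_n=\frac{A_n}{2A_{n+1}},\qquad b_n=B_n-B_{n-1}.
\end{equation}
For $\lambda^{(N)}=\sum_{j\le N}\gamma_j\delta_{\zeta_j}$ the second condition is the usual residue condition. In that case \eqref{eq:recovery} is the $N$-soliton solution with eigenvalues $\zeta_j$ and norming constants $\gamma_j$ \cite[Thm.~3.3, Lem.~3.4]{KT}.

\begin{assumptions}\label{ass}
The $\zeta_j$ are i.i.d.\ on $I$, with a density $\rho$ that is positive on $I$ and analytic near $I$. The $\gamma_j>0$ are i.i.d., independent of the $\zeta_j$, with mean $\mu_1$ and with $\E\gamma_1^\nu<\infty$ for some $\nu>1$.
\end{assumptions}

We write $a_n,b_n$ for the variables of $\lambda^{(N)}$, and $a_n^{(q)},b_n^{(q)}$ for those of its mean $d\lambda^{(q)}=N\mu_1\rho\,ds$. For $\lambda^{(q)}$, Plemelj's formula turns the second condition into
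\begin{equation}\label{eq:w}
m_{1,+}-m_{1,-}=iw_nm_2\ \text{ on }(\alpha,\beta),\qquad
w_n(z)=2\pi\mu_1N\rho(z)z^{2n+1}e^{t(z-1/z)},
\end{equation}
with at most logarithmic singularities at $\alpha,\beta$. This is the continuum problem of \cite{MP}.

\subsection{Summary of the main results}

Let $\kappa=\min(1-\frac1\nu,\frac12)$ and $0<\delta<\varepsilon<\kappa$. For a simple contour $\Gamma$ around $I$ define
\[
\mathcal S_N(z)=\sum_{j\le N}\frac{\zeta_j\gamma_j}{z-\zeta_j}-N\mu_1\int_I\frac{s\rho(s)}{z-s}\,ds,
\qquad
\mathfrak W_N=\Bigl\{\sup_\Gamma|\mathcal S_N|\le N^{1-\varepsilon}\Bigr\}.
\]

\begin{theorem}[Self-averaging]\label{thm:A}
Under Assumptions \ref{ass}, fix $K>0$ and put
\[
D_N=\sup_{|n|+|t|\le KL}\bigl(|a_n-a_n^{(q)}|+|b_n-b_n^{(q)}|\bigr).
\]
Let $\Gamma$ be a fixed contour close enough to $I$, depending on $K$ and $\varepsilon-\delta$. There is a deterministic constant $C$ such that
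\begin{enumerate}
\item $D_N\le CN^{-\delta}$ on $\mathfrak W_N$;
\item $\E D_N\le CN^{-\delta}$;
\item $D_N=O(N^{-\delta})$ almost surely.
\end{enumerate}
\end{theorem}

The contour is also taken close to $I$ in \cite[\S7.1]{MP}. Theorem \ref{thm:A} is slightly stronger than the statement there. It includes the phase boundaries, the rate in (2) is better, and (3) does not need $\nu>2$.

For the second part let
\begin{equation}\label{eq:scaling}
n=\eta L+O(1),\qquad t=\tau L,\qquad V(z)=\tfrac12+\tfrac\tau2(z-z^{-1})+\eta\ln z,
\end{equation}
so that $\psi_n:=\frac12\ln w_n=LV+O(1)$ near $I$. Let $G(z,s)=\ln\bigl|\frac{1-zs}{z-s}\bigr|$.

\begin{proposition}\label{prop:eq}
For every $(\eta,\tau)$ there is a unique positive measure $\sigma$ on $I$ with continuous potential $U=\int G(\cdot,s)\,d\sigma(s)$ such that
\begin{equation}\label{eq:obstacle}
\chi:=\Re V-U\le0\ \text{ on }I,\qquad \chi=0\ \text{ on }\Sigma:=\operatorname{supp}\sigma .
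\end{equation}
The support has one of the five forms
\[
\emptyset,\qquad I,\qquad[\alpha,b],\qquad[a,\beta],\qquad[\alpha,b]\cup[a,\beta],\qquad\text{with }a,b\in(\alpha,\beta).
\]
Call its components $\Sigma_1,\dots,\Sigma_g$ bands and their endpoints edges. An edge is hard if it is $\alpha$ or $\beta$, and soft otherwise. Then
\begin{equation}\label{eq:Omega}
\Omega:=2\partial_z\chi=\frac{P(x)}{z\sqrt{R(x)}},\qquad R(x)=\prod_{\text{edges }e}(x-x(e)),\qquad\sqrt{R}\sim x^g\ \text{ as }x\to\infty,
\end{equation}
where $P$ is a real polynomial of degree at most $g+1$, and $P(x(e))=0$ at each soft edge.
\end{proposition}

The five forms correspond, in this order, to the regimes $\mathcal U_{\rm sn},\mathcal U_c,\mathcal U_\ell,\mathcal U_r,\mathcal U_2$ of \cite{MP}. The phase boundary $\Sph$ is the set of $(\eta,\tau)$ at which one of the following holds (see Remark \ref{rem:boundary}):
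\begin{itemize}
\item[(i)] $\Sigma=\emptyset$ and $\max_IV=0$;
\item[(ii)] $\Sigma=I$ and $P$ has a zero on $x(I)$;
\item[(iii)] $\Sigma=[\alpha,b]$ and $\chi(\beta)=0$, or $\Sigma=[a,\beta]$ and $\chi(\alpha)=0$.
\end{itemize}

We now describe the waves. If $g=0$, put $\mathfrak a_n=\frac12$ and $\mathfrak b_n=0$. Let $g\ge1$. For a real continuous function $\psi$ on $\Sigma$, let $U[\psi]$ be the harmonic function in $\D\setminus\Sigma$ with boundary values $\psi$ on $\Sigma$ and $0$ on $\partial\D$. Its \emph{charge} $\mathsf c[\psi]\in\R^g$ has as $j$-th entry $-\frac1{2\pi}$ times the outward flux of $\nabla U[\psi]$ through a loop around $\Sigma_j$. We identify $v\in\R^g$ with the function equal to $v_j$ on $\Sigma_j$, and write $\mathbf 1_j$ for the unit vectors. Then
\[
U[v]=\langle v,\omega\rangle,\qquad \mathsf c[v]=\mathsf Cv,\qquad
\mathsf C_{jk}=\frac1{2\pi}\int_\D\nabla\omega_j\cdot\nabla\omega_k\,dA,
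\]
where $\omega_j$ is the harmonic measure of $\Sigma_j$. The matrix $\mathsf C$ is positive definite. Put $T=\mathsf C^{-1}$ and
\[
\vartheta(y)=\sum_{k\in\Z^g}e^{-\langle k-y,T(k-y)\rangle},\qquad
\Delta_n=\mathsf c[\psi_n],\qquad y_n=\Delta_n-\tfrac12\omega(0).
\]
The Green function of $\D\setminus\Sigma$ with pole at $0$ is $U[\ln s]-\ln|z|$, so $\mathsf c[\ln s]=-\omega(0)$. Since $\psi_{n+1}=\psi_n+\ln s$, we get $y_{n+1}=y_n-\omega(0)$. With primes denoting derivatives along the real axis, define
\begin{equation}\label{eq:waves}
\begin{aligned}
\mathfrak a_n&=a_{\rm bg}\,\frac{\sqrt{\vartheta(y_{n+1})\vartheta(y_{n-1})}}{\vartheta(y_n)},
& a_{\rm bg}&=\tfrac12e^{-U[\ln s](0)},\\
\mathfrak b_n&=b_{\rm bg}+\tfrac14\bigl\langle\omega'(0),\nabla\ln\vartheta(y_{n-1})-\nabla\ln\vartheta(y_n)\bigr\rangle,\quad
& b_{\rm bg}&=-\tfrac12U[\ln s]'(0).
\end{aligned}
\end{equation}
By Poisson summation, $\vartheta$ is a constant multiple of the Riemann theta function with matrix $i\pi\mathsf C$. This is the period matrix of the double of $\D\setminus\Sigma$, which is the curve $y^2=(x^2-1)R(x)$. So \eqref{eq:waves} is the classical finite-gap wave of genus $g$ \cite[Ch.~9]{Teschl}. Remark \ref{rem:compare} compares it with the formulas of \cite{MP}.

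\begin{theorem}[Finite-gap asymptotics]\label{thm:B}
Under Assumptions \ref{ass} and the scaling \eqref{eq:scaling}, uniformly for $(\eta,\tau)$ in compact subsets of $\R^2\setminus\Sph$,
\begin{equation}\label{eq:det}
|a_n^{(q)}-\mathfrak a_n|+|b_n^{(q)}-\mathfrak b_n|=O(1/\ln N).
\end{equation}
For $g=0$ the error is $O(N^{-c})$ with some $c>0$. Moreover,
\[
|a_n-\mathfrak a_n|+|b_n-\mathfrak b_n|=O(1/\ln N)
\]
both in $L^1(\mathbb P)$ and almost surely.
\end{theorem}

\subsection{Idea of the proof}

Let $H^2$ be the real Hilbert space of power series with square summable real coefficients. Give it the equivalent norm
\[
\|h\|_n^2=\|h\|_{H^2}^2+\int h^2\,d\lambda_n .
\]
Let $f_n$ be the reproducing kernel at the origin, so that $\langle f_n,h\rangle_n=h(0)$ for all $h$. In particular $f_n(0)=\|f_n\|_n^2>0$.

\begin{lemma}\label{lem:kernel}
RHP \ref{rhp:main} has the unique solution $m=f_n(0)^{-1/2}(f_n^*,f_n)$, and $f_n(\infty)=1$. Hence
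\begin{equation}\label{eq:ab}
a_n=\frac12\sqrt{\frac{f_{n+1}(0)}{f_n(0)}},\qquad B_n=\frac{f_n'(0)}{2f_n(0)}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $h(s)=(1-zs)^{-1}$, $-1<z<1$, span a dense subspace. Testing with them shows that $f_n$ is the unique solution in $H^2$ of
\begin{equation}\label{eq:hankel}
f(z)+\int\frac{f(s)}{1-zs}\,d\lambda_n(s)=1 .
\end{equation}
The same holds for complex coefficients, by taking real and imaginary parts. The equation continues $f_n$ to $\widehat\C\setminus I^{-1}$, with $f_n(\infty)=1$. Replacing $z$ by $1/z$ and using $\frac z{z-s}=1+\frac s{z-s}$, we see that $f_n^*+\int\frac{sf_n(s)}{z-s}d\lambda_n$ is constant. So $m$ is a solution. Conversely, for any solution Liouville's theorem shows that $m_1+\int\frac{z\,m_2(s)}{z-s}d\lambda_n$ is the constant $m_1(0)$. Thus $m_2/m_1(0)$ solves \eqref{eq:hankel}, and the normalization fixes $m_1(0)$.
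\end{proof}

The function $f_n/f_n(0)$ minimizes $\|h\|_n$ subject to $h(0)=1$. For Theorem \ref{thm:A} it is therefore enough that the norms of $\lambda^{(N)}$ and $\lambda^{(q)}$ have \emph{ratio} close to $1$, however large both may be. For Theorem \ref{thm:B} we expand $(f_n,f_n^*)$ in the model solutions at the sites $n$ and $n+1$. The coefficients are almost holomorphic on the whole sphere, and hence almost constant.

Section \ref{sec:model} solves the model problem and Section \ref{sec:regimes} proves Proposition \ref{prop:eq}. Section \ref{sec:asym} proves \eqref{eq:det}. Section \ref{sec:prob} proves Theorem \ref{thm:A}, using only Lemma \ref{lem:kernel}, and completes Theorem \ref{thm:B}. Section \ref{sec:ndr} derives the dispersion relations, and Appendix \ref{app} contains the gluing lemma.

\section{The model problem}\label{sec:model}

In this section $\Sigma\subset I$ is any union of $g\ge1$ disjoint closed intervals, and $\mathcal D=\widehat\C\setminus(\Sigma\cup\Sigma^{-1})$. We extend each $U[\psi]$ harmonically to $\mathcal D$ by $U[\psi]^*=-U[\psi]$.

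\begin{rhp}\label{rhp:model}
Find a function $F$, holomorphic in $\mathcal D$ and $O(|z-e|^{-1/4})$ at each endpoint $e$ of $\Sigma\cup\Sigma^{-1}$, such that $(F^*)_\pm=\pm iw_nF_\mp$ in the interior of the bands.
\end{rhp}

\begin{proposition}\label{prop:model}
There is a function $\Pi=\Pi^*$ depending only on $\Sigma$, with $\Pi(0)>0$ and $|\Pi(z)|\le C\dist(z,\text{edges})^{-1/4}$ in $\D$, and a solution $F_n$ of RHP \ref{rhp:model}, such that
\begin{equation}\label{eq:Fbound}
|F_n|\le C|\Pi|\,e^{-U[\psi_n]}\quad\text{in }\mathcal D
\end{equation}
and, for real $z$ near $0$ or $\infty$,
\begin{equation}\label{eq:Freal}
F_n=\Pi\,e^{\langle\omega,T\omega\rangle/4}\,e^{-U[\psi_n]}\,\vartheta\bigl(\Delta_n-\tfrac12\omega\bigr).
\end{equation}
The constants depend only on the edges, locally uniformly.
\end{proposition}

\begin{proof}
\emph{Szeg\H{o} functions.} Let $\psi$ be real analytic on $\Sigma$, with $\mathsf c[\psi]\in\Z^g$. The periods of the conjugate of $U[\psi]$ lie in $2\pi\Z$. So there is a unique holomorphic function $S=S[\psi]$ on $\mathcal D$ with $|S|=e^{-U[\psi]}$ and $S(-1)=1$. By uniqueness, $S(\bar z)=\overline{S(z)}$ and $S^*=1/S$. In particular $S$ is positive on the real arc of $\mathcal D$ through $0,-1,\infty$. By Schwarz reflection $S$ has analytic boundary values inside the bands, and there $S_+S_-=|S_+|^2=e^{-2\psi}$.

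\emph{The prefactor.} Let $\mathcal B_j=S[T\mathbf 1_j]$. It winds once around $\Sigma_j$, it does not wind around the other bands, and $|\mathcal B_j|=e^{-T_{jj}}$ on $\Sigma_j$. By conjugation symmetry, $\arg\mathcal B_{j,+}$ goes from $0$ at the left end of $\Sigma_j$ to $-\pi$ at the right end. Reflection continues $\ln\mathcal B_j$ across $\Sigma_j$, in the variable $\sqrt{z-e}$ at an edge $e$. So the function $\theta=\frac\pi2+\arg\mathcal B_{j,+}$ on $\Sigma_j$ is H\"older continuous, locally uniformly in the edges. It equals $\frac\pi2$ at left edges and $-\frac\pi2$ at right edges. Put
\[
\Pi(z)=\exp\Bigl\{\frac1{2\pi}\int_\Sigma\Bigl(\frac1{s-z}+\frac1{s-1/z}\Bigr)\theta(s)\,ds\Bigr\}.
\]
For a H\"older density and bounded $z$, one has \cite[\S29]{Musk}
\[
\int_e^{e'}\frac{\theta(s)}{s-z}\,ds=\theta(e')\ln|z-e'|-\theta(e)\ln|z-e|+O(1).
\]
This gives the bound on $\Pi$. Plemelj's formula gives
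\begin{equation}\label{eq:Pijump}
\Pi_+/\Pi_-=e^{i\theta}=ie^{-T_{jj}}/\mathcal B_{j,-}\quad\text{on }\Sigma_j .
\end{equation}

\emph{The sum.} For $k\in\Z^g$ the function $\psi_n+T(k-\Delta_n)$ has charge $k$. Define
\[
F_n=\Pi\sum_{k\in\Z^g}p_kS_k,\qquad S_k=S[\psi_n+T(k-\Delta_n)],\qquad p_k=e^{-\langle k-\Delta_n,T(k-\Delta_n)\rangle}.
\]
We have $|S_k|=\exp(-U[\psi_n]-\langle T(k-\Delta_n),\omega\rangle)$ and $|\omega_j|\le1$. So the sum converges and \eqref{eq:Fbound} holds. Completing the square gives \eqref{eq:Freal}. Since $S_k=\mathcal B_jS_{k-\mathbf 1_j}$, on $\Sigma_j$ we find
\[
\frac{p_k}{S_{k,+}}=w_n\,p_ke^{2(T(k-\Delta_n))_j}S_{k,-}
=w_n\,e^{T_{jj}}\mathcal B_{j,-}\;p_{k-\mathbf 1_j}S_{k-\mathbf 1_j,-}.
\]
Sum over $k$, and use $F_n^*=\Pi\sum p_k/S_k$ and \eqref{eq:Pijump}. The result is $(F_n^*)_+=iw_nF_{n,-}$. The other jump relation is its complex conjugate.
\end{proof}

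Because $w_{n+1}=z^2w_n$, the function $zF_{n+1}$ satisfies the same jump relations as $F_n$. It serves as our second solution. Put
\[
\Psi=\mat{F_n}{F_n^*}{zF_{n+1}}{z^{-1}F_{n+1}^*},\qquad c_n=F_n(0)F_{n+1}(\infty)>0 .
\]

\begin{corollary}\label{cor:Psi}
We have $\det\Psi=c_n(z^{-1}-z)$. If $h$ is holomorphic in $\widehat\C\setminus(I\cup I^{-1})$, then
\begin{equation}\label{eq:XY}
(h,h^*)\Psi^{-1}=\frac{\bigl(hF_{n+1}^*-z^2h^*F_{n+1},\ \ z(h^*F_n-hF_n^*)\bigr)}{c_n(1-z^2)}
\end{equation}
is a holomorphic function of $x\in\widehat\C\setminus x(I)$, with value $(h(0)/F_n(0),0)$ at $x=\infty$.
\end{corollary}

\begin{proof}
The determinant is odd under $z\mapsto1/z$ and has no jumps. Its singularities at the endpoints are $O(|z-e|^{-1/2})$, hence removable. Its only poles are simple ones at $0$ and $\infty$, which gives the formula. The vector \eqref{eq:XY} is invariant under $z\mapsto1/z$, so it is a function of $x$. The invariance also excludes simple poles at $z=\pm1$.
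\end{proof}

\section{The five regimes}\label{sec:regimes}

\subsection{Regime characterization}

Call $(\eta,\tau)$ \emph{regular} if $\chi<0$ on $I\setminus\Sigma$ and the only zeros of $P$ on $x(\Sigma)$ are simple zeros at the soft edges. We prove the next lemma together with Proposition \ref{prop:eq}.

\begin{lemma}\label{lem:regular}
A point is regular if and only if it is not in $\Sph$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:eq} and Lemma \ref{lem:regular}]
\emph{Uniqueness.} Let $\widetilde U$ be a second solution. Then $\widetilde U-U$ is superharmonic in $\D\setminus\Sigma$ and nonnegative on the boundary. So $\widetilde U\ge U$, and by symmetry they are equal.

\emph{Existence.} On $I\times I$ the kernel $G$ is lower semicontinuous and has a positive lower bound. Hence $\iint G\,d\sigma\,d\sigma-2\int V\,d\sigma$ has a minimizer $\sigma$ among finite positive measures on $I$. Define $\chi$ and $\Omega$ from this measure. Then $\Omega=\mathcal C+W$, where
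\[
\mathcal C(z)=\int\frac{d\sigma(s)}{z-s},\qquad W(z)=V'(z)+\int\frac{s\,d\sigma(s)}{1-zs},
\]
and $W$ is holomorphic near $I$. Equivalently,
\begin{equation}\label{eq:cauchy}
z\Omega=\tau x+\eta+\int\frac{1-s^2}{2s\,(x(s)-x)}\,d\sigma(s).
\end{equation}
Let $h$ be smooth and real, with $h(\alpha)=h(\beta)=0$. Pushing $\sigma$ forward by $s\mapsto s+\epsilon h(s)$ and differentiating at $\epsilon=0$ gives
\[
\iint\frac{h(s)-h(s')}{s-s'}\,d\sigma\,d\sigma+2\int hW\,d\sigma=0 .
\]
By linearity we may take $h(s)=r(s)/(z-s)$, where $r(s)=(s-\alpha)(s-\beta)$. The first term is then $r(z)\mathcal C(z)^2-\sigma(I)^2$. The second is $2r(z)W(z)\mathcal C(z)$ plus a function holomorphic near $I$. Therefore $r\Omega^2$ is holomorphic near $I$.

In particular $\mathcal C=O(|r|^{-1/2})$ near $I$. By Stieltjes inversion, $\sigma$ has the density $\varphi=\frac1\pi\sqrt{\max(-\Omega^2,0)}$. So $\Sigma$ consists of finitely many intervals, $\Omega_\pm=\mp i\pi\varphi$ on them, and $U$ is continuous. Adding small multiples of bounded densities to $\sigma$ shows that $\chi\le0$ on $I$. Rescaling $\sigma$ shows that $\int\chi\,d\sigma=0$. This proves \eqref{eq:obstacle}.

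The function $z\Omega\sqrt R$ has no jumps and is bounded at the edges. By \eqref{eq:cauchy} it is a real polynomial $P(x)$ of degree at most $g+1$. It vanishes at the soft edges, because $\Omega$ is bounded there.

\emph{Counting zeros.} On $(0,1]\setminus\Sigma$ we have $\chi'=\Omega$, and $\chi(1)=\frac12$. If $\Sigma=\emptyset$ or $\Sigma=I$, regularity fails exactly in case (i) or (ii). In the remaining cases $P\not\equiv0$.

Suppose $g\ge2$. Each gap between bands gives three zeros of $P$: its two edges and, by Rolle's theorem, an interior point. So $3(g-1)\le g+1$, which forces $g=2$. The three zeros are simple and there are no others. Hence the outer edges are hard. Also $\chi$ has only one critical point in the gap, so it is negative there. The point is regular.

Suppose $\Sigma=[a,b]$ with $b<\beta$. Since $\chi(\beta)\le0=\chi(b)<\chi(1)$, there is a critical point of $\chi$ in $(b,1)$. This point and $b$ account for all zeros of $P$. So $a=\alpha$, and on $[b,1]$ the function $\chi$ first decreases and then increases. The point is regular unless $\chi(\beta)=0$.

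Suppose $\Sigma=[a,\beta]$ with $a>\alpha$. Then $P=(x-x(a))\,l(x)$ with $l$ affine, and $\chi'$ has the sign of $l$ on both sides of the band. Since $\chi(\alpha)\le\chi(a)$ and $\chi(\beta)<\chi(1)$, the function $l$ is positive somewhere on each side. Hence it is positive on the band. On $[\alpha,a]$ the function $\chi$ is then increasing, or first decreasing and then increasing. The point is regular unless $\chi(\alpha)=0$.
\end{proof}

\subsection{Modulation of the edges}

By \eqref{eq:cauchy} and \eqref{eq:obstacle}, the polynomial $P$ satisfies the $g+2$ linear conditions
\begin{equation}\label{eq:mod}
\frac P{\sqrt R}=\tau x+\eta+O(x^{-1}),\qquad
\int_{\max\Sigma}^1\Omega\,ds=\frac12,\qquad
\int_b^a\Omega\,ds=0\ \text{ if }g=2 .
\end{equation}

\begin{lemma}\label{lem:smooth}
The regular points form an open set. On it the form of $\Sigma$ is locally constant, and the edges and $P$ are real analytic in $(\eta,\tau)$. The derivatives $\partial_\eta\Omega$ and $\partial_\tau\Omega$ may be computed from \eqref{eq:mod} with the edges held fixed.
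\end{lemma}

\begin{proof}
The case $g=0$ is clear. Let $g\ge1$, and regard the edges as free variables. A solution of the homogeneous version of \eqref{eq:mod} has degree less than $g$ and a zero in each of $g$ disjoint intervals, so it vanishes. Thus \eqref{eq:mod} determines $P$. Up to a factor $\pm\frac12$, the integrals in \eqref{eq:mod} are loop integrals of $P\,dx/\sqrt{(x^2-1)R}$ that avoid the branch points. So $P$ is analytic in the edges and affine in $(\eta,\tau)$. By Cauchy's formula, \eqref{eq:cauchy} holds for the signed density $\frac i\pi\Omega_+$. The corresponding $\chi$ is constant on each band, and \eqref{eq:mod} makes these constants zero. Hence this density has potential $U[V]$.

Write $x_e=x(e)$, and suppose that $P(x_e)=0$. Then
\[
\partial_{x_e}\frac{P}{\sqrt R}=\frac1{\sqrt R}\Bigl(\partial_{x_e}P+\frac{P}{2(x-x_e)}\Bigr).
\]
The bracket is a polynomial satisfying the homogeneous conditions, so it is zero. It follows that at a regular point the system $P(x_e)=0$, with $e$ soft, has a diagonal Jacobian with entries $\frac12P'(x_e)\ne0$. The implicit function theorem solves it for nearby $(\eta,\tau)$.

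By continuity the zeros at the soft edges stay simple, and no other zeros appear on $x(\Sigma)$. So the density stays positive. We also keep $\chi<0$ on $I\setminus\Sigma$: next to a soft edge by the sign of $\Omega$, and elsewhere by continuity. By uniqueness this is the measure of Proposition \ref{prop:eq}, and the nearby points are regular. The last claim holds because $\partial_{x_e}(P/\sqrt R)=0$ for soft $e$.
\end{proof}

\begin{remark}\label{rem:boundary}
Conditions \eqref{eq:mod}, together with $P(x_e)=0$ at soft edges, are the modulation equations of \cite{MP}. Case (i) is the boundary of their region $\{\max_IV<0\}$. In case (ii), $P$ is their quadratic $Q$, which is nonpositive on $x(I)$ and has a zero there. Case (iii) is their two-cut system with $a=\beta$ or $b=\alpha$. These conditions define the curves $\eta_3$, $\eta_1$ and $\eta_2$ that make up $\Sph$ in \cite{MP}.
\end{remark}

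\section{Asymptotics of the continuum solution}\label{sec:asym}

Here $\lambda=\lambda^{(q)}$. By compactness it suffices to prove \eqref{eq:det} near one regular point. By Lemma \ref{lem:smooth}, all the constants and radii below can be chosen uniformly near that point.

\subsection{The small norm regime}

Let $g=0$. Then $\max_IV<0$, so $\lambda_n(I)=O(N^{-c})$. From $\|f_n\|_{H^2}^2\le f_n(0)\le\|f_n\|_{H^2}$ we get $\|f_n\|_{H^2}\le1$. So \eqref{eq:hankel} gives $f_n=1+O(N^{-c})$ in $\D$, and the claim follows from \eqref{eq:ab}.

\subsection{Local parametrices}

From now on $g\ge1$. Since $U=U[V]$, the maximum principle gives $U[\psi_n]=LU+O(1)$, and the same holds for $n+1$. By \eqref{eq:Freal}, both $c_n$ and $F_{n+1}(\infty)/F_n(\infty)$ lie between positive constants. Near $I$ put
\[
M=\Psi\,w_n^{\sigma_3/2},\qquad \mathbf f=(f_n,f_n^*)\,w_n^{\sigma_3/2}.
\]
By \eqref{eq:Fbound} and Corollary \ref{cor:Psi}, at a fixed distance from the edges,
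\begin{equation}\label{eq:Mbound}
\bigl(Me^{-L\chi\sigma_3}\bigr)^{\pm1}=O(1).
\end{equation}
By RHP \ref{rhp:model} and \eqref{eq:w},
\[
M_+=M_-\mat0ii0\ \text{ on }\Sigma,\qquad \mathbf f_+=\mathbf f_-\mat1i01\ \text{ on }I .
\]
Finally, the normal derivative of $\chi$ on either side of a band is $\pi\varphi>0$. So $\chi\ge c|\Im z|$ near any compact part of the interior of a band.

A \emph{local solution} on an open set $O$ is a matrix $M_O$, holomorphic in $O\setminus I$, that has the jump of $\mathbf f$, has at most logarithmic singularities at $\alpha,\beta$, and satisfies $\det M_O=\det M$. For such a matrix, $\mathbf fM_O^{-1}$ is holomorphic in $O$. Near the interior of the bands, and near $I\setminus\Sigma$, direct multiplication shows that we may take
\[
M_{\rm band}=MJ^\pm\ \text{ for }\pm\Im z>0,\quad J^\pm=\mat10{\mp i}1,
\qquad
M_{\rm gap}=M\mat1{\ell}01,\quad \ell(z)=\frac1{2\pi}\int_I\frac{ds}{s-z}.
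\]
By \eqref{eq:Mbound},
\begin{equation}\label{eq:bandgap}
M_{\rm band}M^{-1}=1+O(e^{-2L\chi}),\qquad M_{\rm gap}M^{-1}=1+O(|\ell|e^{2L\chi}).
\end{equation}

\begin{lemma}\label{lem:edge}
On a small disc centered at an edge $e$ there are a conformal coordinate $\xi$, which vanishes at $e$ and is negative on the band, and a local solution $M_e$, with the following property. At a fixed distance from $e$, and for each fixed $c>0$,
\[
M_eM^{-1}=1+O(L^{-1})\ \text{ if }|\arg\xi|\le\pi-c,\qquad
M_eM_{\rm band}^{-1}=1+O(L^{-1})\ \text{ if }|\arg\xi|\ge\tfrac{2\pi}3 .
\]
\end{lemma}

We use the following classical facts \cite[\S\S9.2, 9.7, 10.28, 10.31, 10.40]{DLMF}. The function $K_0(u)+I_0(u)\ln u$ is even and entire, and $\Bi(y)\mp i\Ai(y)=2e^{\mp i\pi/6}\Ai(e^{\mp2\pi i/3}y)$. The Wronskians are $\mathcal W(\Ai,\Bi)=1/\pi$ and $\mathcal W(I_0,K_0)=-1/u$. At infinity,
\[
\Ai(y)\sim\frac{e^{-\frac23y^{3/2}}}{2\sqrt\pi\,y^{1/4}},\qquad
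I_0(u)\sim\frac{e^u}{\sqrt{2\pi u}},\qquad
K_0(u)\sim\sqrt{\frac\pi{2u}}\,e^{-u}
\]
in closed subsectors of $|\arg y|<\pi$, $|\arg u|<\frac\pi2$ and $|\arg u|<\frac{3\pi}2$ respectively. The relative errors are $O(|y|^{-3/2})$ and $O(|u|^{-1})$, and the formulas may be differentiated.

\begin{proof}
Let $e$ be a right edge, and put $u=L\int_e^z\Omega$, so that $\Re u=L\chi$. By \eqref{eq:Omega} and regularity, the equation
\[
u=L\xi^{1/2}\quad(e\text{ hard}),\qquad u=-\tfrac23L\xi^{3/2}\quad(e\text{ soft})
\]
defines a real conformal coordinate with $\xi'(e)>0$. The signs are forced by $\chi>0$ beside the band. The matrix
\[
E^0=\xi^{-\sigma_3/4}\mat{-1}111e^{u\sigma_3}
\]
has the jump of $M$ and determinant $-2$. So $H=M(E^0)^{-1}$ has no jump and is $O(|z-e|^{-1/2})$. Hence $H$ is holomorphic. By \eqref{eq:Mbound}, $H^{\pm1}=O(1)$ at a fixed distance from $e$.

Let $E$ be the matrix with rows $\mathbf e_1,\mathbf e_2$, where
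\begin{align*}
\mathbf e_1&=\bigl(-\sqrt{2\pi L}\,I_0(u),\ \sqrt{2L/\pi}\,K_0(u)\bigr),
&\mathbf e_2&=-2L^{-1}\xi\,\partial_\xi\mathbf e_1&&(e\text{ hard}),\\
\mathbf e_1&=\sqrt\pi L^{1/6}\bigl(-2\Ai,\ \Bi\mp i\Ai\bigr)(L^{2/3}\xi),
&\mathbf e_2&=L^{-1}\partial_\xi\mathbf e_1&&(e\text{ soft},\ \pm\Im\xi>0).
\end{align*}
By the facts above, $E$ has the jump of $\mathbf f$ and determinant $-2$. So $M_e=HE$ is a local solution. For $|\xi|$ bounded below, the asymptotic formulas give
\[
Ee^{-u\sigma_3}=E^0e^{-u\sigma_3}+O(L^{-1}),\qquad|\arg\xi|\le\pi-c .
\]
For the second column this stays true when we continue analytically across the band, up to $|\arg\xi|=\frac{4\pi}3$. By the jump relation, the first column is $-i$ times the difference of the continuations from above and from below. Since $\Re u\ge0$ for $|\arg\xi|\ge\frac{2\pi}3$, we obtain
\[
Ee^{-u\sigma_3}=E^0J^\pm e^{-u\sigma_3}+O(L^{-1}),\qquad\tfrac{2\pi}3\le\pm\arg\xi\le\pi .
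\]
In both displays the main term is bounded and has a bounded inverse. As $M=HE^0$ and $M_{\rm band}=HE^0J^\pm$, the lemma follows. At a left edge $\xi'(e)<0$, which exchanges the half-planes, and the same proof works with $E^0\sigma_3$ and $E\sigma_3$.
\end{proof}

\subsection{Asymptotics of \texorpdfstring{$a_n^{(q)}$ and $b_n^{(q)}$}{the lattice variables}}

Fix a small $r>0$, and then a much smaller $d>0$. Cover $\overline\D$ by the following relatively open sets:
\begin{itemize}
\item the discs $O_e$ of radius $3r$ around the edges;
\item the $2d$-neighborhood $O_{\rm band}$ of $\{s\in\Sigma:\dist(s,\text{edges})\ge2r\}$;
\item the $2d$-neighborhood $O_{\rm gap}$ of $\{s\in I\setminus\Sigma:\dist(s,\text{edges})\ge2r\}$;
\item the set $O_0=\{\dist(z,I)>d,\ \dist(z,\text{edges})>r\}$.
\end{itemize}
Their images under $x$ form an open cover of $\widehat\C$. Put
\[
Z_0=(X,Y)=(f_n,f_n^*)\Psi^{-1},\qquad Z_j=\mathbf fM_j^{-1}\quad\text{for }j=e,\ \text{band},\ \text{gap}.
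\]
Each of these is holomorphic in $x$ on its set; for $Z_0$ this is Corollary \ref{cor:Psi}. Near $I$ we have $Z_0=\mathbf fM_0^{-1}$ with $M_0=M$.

All overlaps stay at distance at least $r$ from the edges, and $O_{\rm band}$ does not meet $O_{\rm gap}$. On $O_0\cap O_{\rm band}$ we have $\chi\ge c>0$. On the overlaps involving $O_{\rm gap}$ we have $\chi\le-c$, and $\ell$ is bounded. Inside $O_e$, the set $O_{\rm band}$ lies in $|\arg\xi|\ge\frac{2\pi}3$, while $O_0$ and $O_{\rm gap}$ lie in $|\arg\xi|\le\pi-c$. So \eqref{eq:bandgap} and Lemma \ref{lem:edge} give, on every overlap,
\[
Z_j=Z_kM_kM_j^{-1}=Z_k\bigl(1+O(L^{-1})\bigr).
\]
By Lemma \ref{lem:glue}, as $z\to0$ we have $Z_0(z)=Z_0(0)+O(|z|\,|Z_0(0)|/L)$. Since $Z_0(0)=(f_n(0)/F_n(0),0)$, this means
\begin{equation}\label{eq:key}
|X'(0)|+|Y'(0)|\le\frac CL\,\frac{f_n(0)}{F_n(0)} .
\end{equation}
We evaluate both derivatives. From \eqref{eq:XY} and $f_n^*(0)=1$,
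\[
Y'(0)=\frac{F_n(0)-f_n(0)F_n(\infty)}{F_n(0)F_{n+1}(\infty)} .
\]
From $f_n=XF_n+zYF_{n+1}=XF_n+O(z^2)$,
\[
\frac{X'(0)}{X(0)}=\frac{f_n'(0)}{f_n(0)}-\frac{F_n'(0)}{F_n(0)} .
\]
Thus \eqref{eq:key} says that
\[
f_n(0)=\frac{F_n(0)}{F_n(\infty)}\bigl(1+O(L^{-1})\bigr),\qquad 2B_n=\frac{F_n'(0)}{F_n(0)}+O(L^{-1}).
\]
Insert \eqref{eq:Freal}, noting that $\omega(\infty)=-\omega(0)$ and $\Delta_n+\frac12\omega(0)=y_{n-1}$. We get
\begin{align*}
f_n(0)&=e^{-2U[\psi_n](0)}\frac{\vartheta(y_n)}{\vartheta(y_{n-1})}\bigl(1+O(L^{-1})\bigr),\\
2B_n&=c_\Sigma-U[\psi_n]'(0)-\tfrac12\langle\omega'(0),\nabla\ln\vartheta(y_n)\rangle+O(L^{-1}),
\end{align*}
where $c_\Sigma$ depends only on $\Sigma$. These formulas hold at $n-1$, $n$ and $n+1$ with the same $(\eta,\tau)$. Together with \eqref{eq:recovery}, \eqref{eq:ab} and $\psi_{n+1}-\psi_n=\ln s$, they prove \eqref{eq:det}. \qed

\begin{remark}\label{rem:compare}
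If $F$ solves RHP \ref{rhp:model}, then $(F,F^*)\Psi^{-1}$ is holomorphic on the whole $x$-sphere. So $F$ is a constant multiple of $F_n$. This applies to the symmetric outer solutions of \cite{MP}, once their $g$- and $f$-functions are restored. In genus one their $2B$, $2A_0$ and fast phase are our $i\pi\mathsf C$, $\frac12(1+\omega(0))$ and $-\Delta_n$. They recompute the edges at each site, while we hold them fixed for $n=\eta L+O(1)$. The edges move by $O(L^{-1})$, and $U[V]$ is stationary in the soft edges by the proof of Lemma \ref{lem:smooth}. So the two conventions differ by $O(L^{-1})$.
\end{remark}

\section{Probabilistic estimates}\label{sec:prob}

\subsection{Comparison of two measures}

\begin{lemma}\label{lem:compare}
Let $\lambda,\tilde\lambda$ be finite positive measures on $I$, and mark the quantities of $\tilde\lambda$ with a tilde. Suppose that $0\le\epsilon<1$ and
\begin{equation}\label{eq:forms}
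\Bigl|\int h^2\,d(\tilde\lambda_n-\lambda_n)\Bigr|\le\epsilon\|h\|_n^2\qquad\text{for all }h\in H^2 .
\end{equation}
Then
\[
\Bigl|\frac{f_n(0)}{\tilde f_n(0)}-1\Bigr|\le\epsilon,\qquad|\tilde B_n-B_n|\le\frac{\epsilon}{2\alpha(1-\epsilon)} .
\]
\end{lemma}

\begin{proof}
The minimum of $\|h\|_n^2$ subject to $h(0)=1$ is $1/f_n(0)$, which gives the first bound. Let $h_0=f_n/f_n(0)$ and $\tilde h_0$ be the two minimizers, and let $v=\tilde h_0-h_0$. Since $v(0)=0$, we have $\langle h_0,v\rangle_n=0$ and $\langle\tilde h_0,v\rangle_n^\sim=0$. By polarization of \eqref{eq:forms},
\[
(1-\epsilon)\|v\|_n^2\le\langle v,v\rangle_n^\sim=\langle h_0,v\rangle_n-\langle h_0,v\rangle_n^\sim\le\epsilon\|h_0\|_n\|v\|_n .
\]
On the other hand, minimality of $h_0$ gives $\|v\|_n\ge\alpha\|v/z\|_n\ge\alpha|v'(0)|\,\|h_0\|_n$. Since $v'(0)=2(\tilde B_n-B_n)$, the second bound follows.
\end{proof}

Take $d\tilde\lambda=s^2d\lambda$, which shifts $n$ by one, and $\epsilon=1-\alpha^2$. This gives, for every $\lambda,n,t$, the a priori bounds
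\begin{equation}\label{eq:apriori}
0<a_n\le\alpha^{-1},\qquad|b_n|\le\alpha^{-3}.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\lambda=\lambda^{(q)}$ and $K,\epsilon>0$. There are $d,C>0$ such that
\[
N\bigl|h(z)^2z^{2n}e^{t(z-1/z)}\bigr|\le CN^{\epsilon}\|h\|_n^2
\]
for all $h\in H^2$, whenever $|n|+|t|\le KL+1$ and $\dist(z,I)\le d$.
\end{lemma}

\begin{proof}
Let $\|h\|_n=1$. Fix an ellipse $\mathcal E$ around $I$ whose closure lies in $\D\cap\{\Re z>0\}$, and put
\[
Q(z)=\sqrt N\int_\alpha^zh(s)s^ne^{t(s-1/s)/2}\,ds .
\]
On $\mathcal E$ we have $|Q|\le CN^{C_1}$, because $\|h\|_{H^2}\le1$. On $I$ we have $|Q|\le C$, by Cauchy--Schwarz and $\min_I\rho>0$. The maximum principle for $\ln|Q|$ gives $|Q(z)|\le CN^{C_1\varpi(z)}$, where $\varpi$ is the harmonic measure of $\partial\mathcal E$ in $\mathcal E\setminus I$. Choose $d$ so that $C_1\varpi\le\epsilon/2$ within distance $2d$ of $I$. Cauchy's estimate for $Q'$ finishes the proof.
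\end{proof}

\subsection{The good set, \texorpdfstring{$L^1$}{L1} and almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Lemma \ref{lem:growth} with $\epsilon=\varepsilon-\delta$, and let $\Gamma$ lie within distance $d$ of $I$. Put $\mathcal Y_N=\oint_\Gamma|\mathcal S_N|\,|dz|$. By Cauchy's formula,
\[
\int h^2\,d\bigl(\lambda_n^{(N)}-\lambda_n^{(q)}\bigr)
=\frac1{2\pi i}\oint_\Gamma h(z)^2z^{2n-1}e^{t(z-1/z)}\mathcal S_N(z)\,dz .
\]
So \eqref{eq:forms} holds at $n-1$, $n$ and $n+1$ with the constant $CN^{\varepsilon-\delta-1}\mathcal Y_N$. If this constant is at most $\frac12$, we use Lemma \ref{lem:compare}, \eqref{eq:ab} and \eqref{eq:apriori}. Otherwise \eqref{eq:apriori} alone suffices. For every realization we obtain
\begin{equation}\label{eq:master}
D_N\le CN^{-\delta}\,\frac{\mathcal Y_N}{N^{1-\varepsilon}} .
\end{equation}
This proves (1).

For independent centered real variables and $1\le p\le2$, the von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum X_j|^p\le2\sum\E|X_j|^p$. Apply it to the real and imaginary parts of $\mathcal S_N(z)$ with $p=\min(\nu,2)$. It gives $\E\mathcal Y_N\le CN^{1/p}=CN^{1-\kappa}$, which proves (2).

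Each $\mathcal S_N(z)$ is a martingale in $N$, so $\mathcal Y_N$ is a nonnegative submartingale. By Doob's maximal inequality,
\[
\mathbb P\Bigl(\max_{N\le2^k}\mathcal Y_N>2^{k(1-\varepsilon)}\Bigr)\le2^{-k(1-\varepsilon)}\,\E\mathcal Y_{2^k}\le C2^{-k(\kappa-\varepsilon)} .
\]
This is summable in $k$. By Borel--Cantelli, $\mathcal Y_N=O(N^{1-\varepsilon})$ almost surely, and \eqref{eq:master} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The deterministic estimates were proved in Section \ref{sec:asym}. Combine them with parts (2) and (3) of Theorem \ref{thm:A}.
\end{proof}

\section{Nonlinear dispersion relations and ensemble averages}\label{sec:ndr}

The dispersion relations of \cite{MP} follow from Lemma \ref{lem:smooth}. At a regular point with $g\ge1$, let $\varphi$ be the density of $\sigma$, and put $\mathsf u=-\partial_\eta\varphi$ and $\mathsf v=\partial_\tau\varphi$.

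\begin{corollary}
We have $\partial_\tau\mathsf u+\partial_\eta\mathsf v=0$ inside the bands, and for $z\in\Sigma$,
\[
\int_\Sigma\ln\Bigl|\frac{z-s}{1-zs}\Bigr|\,\mathsf u(s)\,ds=\ln z,\qquad
\int_\Sigma\ln\Bigl|\frac{z-s}{1-zs}\Bigr|\,\mathsf v(s)\,ds=\frac{z^{-1}-z}2 .
\]
The backgrounds in \eqref{eq:waves} are
\[
a_{\rm bg}=\frac12\exp\Bigl(-\int_\Sigma\mathsf u(s)\ln s\,ds\Bigr),\qquad
b_{\rm bg}=\int_\Sigma\frac{s^{-1}-s}2\,\mathsf u(s)\,ds .
\]
\end{corollary}

\begin{proof}
The first identity is the equality of mixed derivatives. By Lemma \ref{lem:smooth} we may differentiate $U=U[V]$ with the edges fixed. So $\mathsf u$ and $\mathsf v$ have the potentials $-U[\ln s]$ and $U[\frac12(s-s^{-1})]$. Restricting to $\Sigma$ gives the two relations. For the backgrounds, use $G(0,s)=-\ln s$ and $G'(0,s)=s^{-1}-s$.
\end{proof}

\appendix
\section{A small norm lemma}\label{app}

\begin{lemma}\label{lem:glue}
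Let $\{O_j\}$ be a finite open cover of $\widehat\C$ in which every set except $O_0$ is bounded. Let $\{\pi_j\}$ be a smooth partition of unity subordinate to it. Let $Z_j:O_j\to\C^2$ be holomorphic, with $|Z_j-Z_k|\le\epsilon|Z_k|$ on all overlaps. If $\epsilon$ is small enough, then for large $x$
\[
|Z_0(x)-Z_0(\infty)|\le C\epsilon\,|Z_0(\infty)|/|x| .
\]
The constants depend only on a disc containing the bounded sets and on $\sum_j\|\nabla\pi_j\|_\infty$.
\end{lemma}

\begin{proof}
Put $Z=\sum\pi_jZ_j$, which equals $Z_0$ outside that disc. On $O_k$ we have $|Z-Z_k|\le\epsilon|Z_k|$ and $\bar\partial Z=\sum_j(Z_j-Z_k)\bar\partial\pi_j$. So $\bar\partial Z$ is supported in the disc, and $|\bar\partial Z|\le C\epsilon|Z|$. The Cauchy--Pompeiu formula
\[
Z(x)=Z(\infty)+\frac1\pi\int\frac{\bar\partial Z(y)}{x-y}\,dA(y)
\]
gives $\sup|Z|\le|Z(\infty)|+C\epsilon\sup|Z|$. Hence $\sup|Z|\le2|Z(\infty)|$ for small $\epsilon$. Inserting this bound in the same formula proves the claim.
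\end{proof}

\end{document}
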